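\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\KL}{\operatorname{KL}}

\title{Minimax Inference of Manifold Density and Geometry\\ under High-Dimensional Heteroskedastic Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points are drawn from an unknown density on an unknown $d$-dimensional manifold in $\R^m$. Each point is corrupted by centered noise of sub-Gaussian norm at most $E$, whose law is unknown and may change from point to point. Landa and Cheng showed that doubly stochastic scaling recovers the density, the pairwise distances, and the Laplace--Beltrami operator when $E$ is somewhat smaller than $m^{-1/4}$, the level at which a single noisy inner product ceases to be accurate. We determine the statistical limits of these three problems. They are governed by the effective noise level $\sigma=E+E^2\sqrt{m/n}$: consistent recovery at all sample points is possible if and only if $\sigma\sqrt{\log n}\to0$. Up to logarithms, the threshold for $E$ is therefore $\min\{1,(n/m)^{1/4}\}$. For densities with $s\geq2$ derivatives, the minimax rate is $(\log n/n)^{s/(2s+d)}+\sigma\sqrt{\log n}$, with constants that do not depend on $m$ or $E$. For squared distances, we find the minimax rate at every noise level up to a logarithmic factor. For both the distances and the Laplace--Beltrami operator, the rate is exactly $\sigma\sqrt{\log n}$ unless $\sigma$ is polynomially small in $n$. The estimators run in polynomial time, and those of the density and the distances need no information about the noise.
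\end{abstract}

\section{Introduction}
\subsection{Inference from noisy pairwise distances}
Manifold learning methods such as diffusion maps~\cite{coifman2006} rest on three objects: the distances between data points, the density from which the points were drawn, and the Laplace--Beltrami operator of the manifold that carries them. In applications such as single-cell RNA-sequencing, these objects have to be inferred from observations
\begin{equation}
y_i=x_i+\eta_i\in\R^m,\qquad i=1,\ldots,n, \label{eq:model}
\end{equation}
where the clean points $x_i$ lie on a $d$-dimensional manifold $\M$ in the unit ball and the noise vectors $\eta_i$ are independent and centered. The dimension $m$ is large, $\|\eta_i\|$ may far exceed the diameter of $\M$, and the law of $\eta_i$ may depend on $x_i$ in an unknown way. We write $E$ for a bound on the sub-Gaussian norm of the noise, that is, on its size in any one direction.

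Noise enters the squared distances through the identity
\begin{equation}
\|y_i-y_j\|^2=\|x_i-x_j\|^2+\|\eta_i\|^2+\|\eta_j\|^2+2\langle x_i-x_j,\eta_i-\eta_j\rangle-2\langle\eta_i,\eta_j\rangle. \label{eq:expansion}
\end{equation}
When the magnitudes $\|\eta_i\|^2$ are nearly equal, their effect on kernel matrices is well understood~\cite{elkaroui2010,elkaroui2016,ding2023}. When they vary, they can be absorbed by scaling the Gaussian kernel to be doubly stochastic~\cite{landa2021,chenglanda}. Landa and Cheng~\cite{landacheng} turned this observation into estimators of the density, the noise magnitudes, the clean distances, and several manifold Laplacians. They assume that $E\leq C/(m^{1/4}\sqrt{\log m})$ and that $m$ grows at least as a power of $n$. Their error bounds consist of a bias that vanishes with the kernel bandwidth $\epsilon$ and a term
\begin{equation}
C(\epsilon)\max\Big\{E\sqrt{\log m},\;E^2\sqrt{m\log m},\;\sqrt{\log n/n}\Big\}. \label{eq:LC}
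\end{equation}
More recently, Li, Kluger, and Landa~\cite{li2025} removed the magnitudes by solving two assignment problems, and bounded the average error of the corrected distances.

The guarantees in~\cite{landa2021,chenglanda,landacheng,li2025} rely on the last two terms in~\eqref{eq:expansion} being small for individual pairs. For isotropic Gaussian noise, $\langle\eta_i,\eta_j\rangle$ has standard deviation of order $E^2\sqrt m$, so this requires $E\ll m^{-1/4}$ however many points are observed. Two basic questions remain. How much noise can be tolerated by any method? And below that level, how accurately can the density and the geometry be recovered?

\subsection{Pooling information across observations}
For linear structure, it is known that a large sample can compensate for inaccurate inner products. The quantity
\begin{equation}
\sigma=E+E^2\sqrt{m/n} \label{eq:sigma}
\end{equation}
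appears, in various normalizations, in the estimation of singular subspaces~\cite{caizhang} and in the clustering of Gaussian mixtures~\cite{ndaoud}. Heteroskedasticity is handled there by deleting or imputing the diagonal of a Gram matrix~\cite{abbe2022,zhang2022}. These results concern signals of low rank, or a group of leading eigenvectors. A manifold of bounded curvature, however, can span all of $\R^m$. Projecting it onto a fixed number of principal components changes its distances and its volume element, and hence the density, by an amount that does not vanish with $n$.

Without noise, optimal rates are known for estimating a smooth manifold~\cite{aamari2019} and a density on it~\cite{berenfeld2021}. With noise, manifold fitting and denoising have been analyzed for isotropic Gaussian noise~\cite{fefferman2019,fefferman2023,shen2025}, for noise of small Euclidean norm~\cite{puchkin2022}, and for noise with separable covariance~\cite{wu2024}. Some of these methods also start from a principal component reduction. Graph Laplacians under perturbations of small Euclidean norm are treated in~\cite{ageev2026}. Another line of work denoises distances that carry an independent error for each pair; see~\cite{huang2026} and its references. To our knowledge, minimax rates for the density, the distances, or the Laplacian in the model of~\cite{landacheng} have not been determined.

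\subsection{Our results and contributions}
We answer both questions for a noise model that contains that of~\cite{landacheng}. We assume no relation between $m$ and $n$ and no bound on the dimension of the linear span of $\M$. The manifold has $\beta$ derivatives, the density has $s\geq 2$ derivatives, and errors are measured uniformly over the sample.

In Section~\ref{sec:main} we show that each of the three objects can be estimated consistently if and only if
\begin{equation}
E^2\log n\to0\qquad\text{and}\qquad \frac{E^4m\log n}{n}\to0. \label{eq:threshold}
\end{equation}
For the Laplacian we assume $\beta\geq5$. The second condition is weaker than the earlier requirement $E^4m\to0$ by a factor of $n/\log n$. When $m$ is proportional to $n$, the admissible noise level rises from about $n^{-1/4}$ to about $(\log n)^{-1/2}$.

We also determine the rates. For the density, the minimax rate is
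\[
(\log n/n)^{s/(2s+d)}+\sigma\sqrt{\log n},
\]
including the logarithms (Theorems~\ref{thm:density} and~\ref{thm:lower}). For the squared distances it is $\sigma\sqrt{\log n}+\Theta$, where
\begin{equation}
\Theta=\min\bigg\{mE^2,\;\Big(\frac{E^2\sqrt m}{n}\Big)^{\frac{2\beta}{2\beta+d}}+n^{-\frac{2\beta}{d}}\bigg\}, \label{eq:Theta}
\end{equation}
up to a logarithmic factor in front of $\Theta$ (Theorems~\ref{thm:dist} and~\ref{thm:lower}). For the Laplace--Beltrami operator it is $\sigma\sqrt{\log n}$ whenever $\sigma\geq n^{-\gamma}$ for some $\gamma<(\beta-2)/(d+4)$ (Theorems~\ref{thm:LB} and~\ref{thm:lower}).

In Section~\ref{sec:estimators} we construct the estimators. Principal components serve only to provide local coordinates on $\M$, which are allowed to be distorted. The true geometry is then recovered by regressing the full vectors $y_j$ on these coordinates. The fitted vectors may be very far from their targets, but inner products between fits from disjoint parts of the sample are accurate. Combining such inner products across pairs of bandwidths gives the optimal rates. We also show that the corrected distances can be inserted in the usual graph Laplacians. Section~\ref{sec:discussion} describes what remains open, and the appendices contain the proofs.

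\begin{table}[t]
\small
\caption{Main notation}
\begin{center}
\begin{tabular}{ll}
\hline
$d,\ m,\ n$ & Intrinsic dimension, ambient dimension, sample size\\
$\beta,\ s,\ \Lambda$ & Smoothness of $\M$, smoothness of the density $q$, regularity constant\\
$E,\ \sigma$ & Bound on the sub-Gaussian norm, effective noise level~\eqref{eq:sigma}\\
$U_x,\ F_x$ & Orthonormal tangent frame at $x$, parametrization of $\M$ over the tangent space\\
$\Delta_\M$ & Laplace--Beltrami operator, $\Delta_\M=\operatorname{div}\nabla$\\
$\off(B)$ & The matrix $B$ with its diagonal set to zero\\
$\|\cdot\|$ & Euclidean norm of a vector, operator norm of a matrix\\
$\rho$ & Target accuracy of an estimator\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Minimax rates under high-dimensional noise}\label{sec:main}
Fix integers $d\geq1$, $s\geq2$, and $\beta\geq s+1$, and a number $\Lambda\geq1$. The clean points are drawn independently from a density $q$ with respect to the volume measure of $\M$. For $x\in\M$, let $U_x\in\R^{m\times d}$ have orthonormal columns that span the tangent space at $x$. The first assumption bounds the geometry in a way that does not involve $m$.

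\begin{assump}\label{as:manifold}
$\M$ is a compact $d$-dimensional $\mathcal C^\beta$ submanifold of $\R^m$ without boundary, contained in the closed unit ball. For each $x\in\M$ there is a $\mathcal C^\beta$ map $F_x:\{u\in\R^d:\|u\|<1/\Lambda\}\to\M$ with $F_x(0)=x$ and $U_x^T(F_x(u)-x)=u$. Its image contains all points of $\M$ at distance less than $1/\Lambda$ from $x$, and its partial derivatives of orders $1,\ldots,\beta$ have norm at most $\Lambda$.
\end{assump}

\begin{assump}\label{as:density}
$q\geq1/\Lambda$, and for each $x\in\M$ the function $q\circ F_x$ is $\mathcal C^s$, with partial derivatives of orders $0,\ldots,s$ bounded by $\Lambda$.
\end{assump}

Any fixed smooth closed manifold in the unit ball with a smooth positive density satisfies these assumptions for some $\Lambda$, and continues to do so after a linear isometric embedding into a larger space. We call a random vector $\xi$ \emph{$a$-sub-Gaussian} if $\|\langle\xi,w\rangle\|_{\psi_2}\leq a\|w\|$ for all $w$; see~\cite{vershynin}.

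\begin{assump}\label{as:noise}
The pairs $(x_i,\eta_i)$ are independent. Conditionally on $x_i$, the vector $\eta_i$ has mean zero and is $E$-sub-Gaussian.
\end{assump}

The conditional law of $\eta_i$ may depend on both $i$ and $x_i$. Its coordinates may be dependent, and its norm need not concentrate. A \emph{model} is a choice of $\M$, $q$, and noise laws that satisfies Assumptions~\ref{as:manifold}--\ref{as:noise}.

In the next three theorems, $t>0$ is arbitrary. The positive constants $c,C,n_0$ depend only on $d,s,\beta,\Lambda,t$, and in Theorem~\ref{thm:LB} also on $\gamma$. The estimators may use these parameters. Each theorem holds for all $n\geq n_0$, all $m$, all $E$ with $\sigma\sqrt{\log n}\leq c$, and every model.

\begin{theorem}[Density]\label{thm:density}
There are estimators $\hat q_1,\ldots,\hat q_n$, computable in polynomial time without knowledge of $E$, such that with probability at least $1-n^{-t}$,
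\begin{equation}
\max_i|\hat q_i-q(x_i)|\leq CR_q,\qquad R_q:=\Big(\frac{\log n}{n}\Big)^{\frac{s}{2s+d}}+\sigma\sqrt{\log n}.
\end{equation}
\end{theorem}

The first term of $R_q$ is the classical uniform rate for clean data on a known manifold. Thus neither the noise nor the unknown geometry affects the rate until $\sigma\sqrt{\log n}$ exceeds that term.

\begin{theorem}[Distances and magnitudes]\label{thm:dist}
There is a symmetric matrix $\hat\Gamma$, computable in polynomial time without knowledge of $E$, such that with probability at least $1-n^{-t}$,
\begin{equation}
\max_{i,j}|\hat\Gamma_{i,j}-\langle x_i,x_j\rangle|\leq CR_D,\qquad R_D:=\sigma\sqrt{\log n}+(\log n)^{2+2\beta/d}\,\Theta.
\end{equation}
The same bound holds for $\hat D_{i,j}=\hat\Gamma_{i,i}+\hat\Gamma_{j,j}-2\hat\Gamma_{i,j}$ as an estimator of $\|x_i-x_j\|^2$, and for $\|y_i\|^2-\hat\Gamma_{i,i}$ as an estimator of $\|\eta_i\|^2$.
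\end{theorem}

Since $E^2\sqrt m/n\leq\sigma/\sqrt n$, the rate $R_D$ is of order $\sigma\sqrt{\log n}$ whenever $\sigma\geq n^{-\gamma}$ for a fixed $\gamma<\beta/d$. For example, let $m=n$, $E=n^{-1/4}$, and $\beta>d/4$. The noise vectors can then have length of order $n^{1/4}$, and~\eqref{eq:LC} does not tend to zero. Theorem~\ref{thm:dist} recovers every squared distance with error $O(n^{-1/4}\sqrt{\log n})$.

For the Laplacian, we seek a matrix that acts on the values of a smooth function at the clean points as $\Delta_\M$ does. Let $\mathcal F(\M)$ be the set of $f:\M\to\R$ such that each $f\circ F_x$ is $\mathcal C^\beta$, with partial derivatives of orders $0,\ldots,\beta$ bounded by $1$. For $\hat{\mathcal L}\in\R^{n\times n}$, put
\[
\operatorname{Err}(\hat{\mathcal L})=\sup_{f\in\mathcal F(\M)}\max_i\Big|\sum_{j=1}^n\hat{\mathcal L}_{i,j}f(x_j)-\Delta_\M f(x_i)\Big|.
\]

\begin{theorem}[Laplace--Beltrami operator]\label{thm:LB}
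Let $\beta\geq5$ and $0<\gamma<(\beta-2)/(d+4)$. There is a matrix $\hat{\mathcal L}$, computable in polynomial time from the data and $E$, such that with probability at least $1-n^{-t}$,
\begin{equation}
\operatorname{Err}(\hat{\mathcal L})\leq CR_\Delta,\qquad R_\Delta:=\sigma\sqrt{\log n}+n^{-\gamma}.
\end{equation}
\end{theorem}

Theorems~\ref{thm:density}--\ref{thm:LB} are proved in Appendix~\ref{app:upper}, and the ideas are explained in Section~\ref{sec:estimators}. The converse below applies to all estimators, including those that know $E$ and have unlimited running time.

\begin{theorem}[Lower bounds]\label{thm:lower}
There are $\Lambda_0,c,n_0>0$, depending only on $d,s,\beta$, with the following property. Let $\Lambda\geq\Lambda_0$, $n\geq n_0$, $m\geq d+2$, and $E>0$. For any estimators $\hat q$, $\hat D$, $\hat{\mathcal L}$, and for each of the following inequalities, there is a model in which it holds with probability at least $c$:
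\begin{align}
\max_i|\hat q_i-q(x_i)|&\geq c\min\{1,R_q\}, \label{eq:low-q}\\
\max_{i,j}\big|\hat D_{i,j}-\|x_i-x_j\|^2\big|&\geq c\min\{1,\sigma\sqrt{\log n}+\Theta\}, \label{eq:low-D}\\
\operatorname{Err}(\hat{\mathcal L})&\geq c\min\{1,\sigma\sqrt{\log n}\}. \label{eq:low-L}
\end{align}
\end{theorem}

Condition~\eqref{eq:threshold} says that $\sigma\sqrt{\log n}\to0$. In that case $R_q$, $R_D$, and $R_\Delta$ all tend to zero, so the four theorems show that the condition is necessary and sufficient.

The proof of Theorem~\ref{thm:lower}, in Appendix~\ref{app:lower}, explains each term. The term $\sigma\sqrt{\log n}$ is the precision with which all points can be located along a manifold whose orientation in $\R^m$ is unknown. It is already present for isotropic Gaussian noise of known variance. Consequently, in every regime where this term dominates, unknown heteroskedasticity costs only a constant factor. The term $\Theta$ comes from a small bump of the manifold in a new ambient direction. A bump that contains many sample points can be hidden by Gaussian noise. A bump that contains only one cannot be distinguished from an outlier.

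\section{Estimators of density and geometry}\label{sec:estimators}
The construction uses a large integer $r$, small constants $r_0,h_0,\rho_0$, and a large constant $C_0$. They depend only on the fixed parameters and are chosen in the appendices. Whenever a formula is undefined, for instance because a matrix is singular, its value is set to zero.

Split $\{1,\ldots,n\}$ into five fixed blocks, each of size at least $n/6$. To estimate a quantity attached to a pair $(i,i')$, where $i=i'$ is allowed, we use the first three blocks that contain neither index. We call them $I_0,I_1,I_2$.

\subsection{Local coordinates}
Let $N=|I_0|$, and let $Y\in\R^{N\times m}$ have rows $y_j$, $j\in I_0$. Let the columns of $V\in\R^{N\times r}$ be orthonormal eigenvectors for the $r$ largest eigenvalues of the hollowed Gram matrix $G$, as in~\cite{abbe2022}, and define $P$ by
\begin{equation}
G=\off(YY^T)/N,\qquad P=V^TY/\sqrt N\in\R^{r\times m}. \label{eq:P}
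\end{equation}
We will show that $P$ is bi-Lipschitz on the clean sample, and that it maps the noise of any point outside $I_0$ to a centered vector of size $\sigma$. No eigenvalue gap is needed.

Near the $i$th point we keep only $d$ of the $r$ coordinates. Let
\[
\mathcal N_i=\{j\in I_1\cup I_2:\|P(y_j-y_i)\|\leq r_0\},\qquad
B=\frac1{|\mathcal N_i|}\sum_{j\in\mathcal N_i}P(y_j-y_i)(y_j-y_i)^TP^T.
\]
Choose a set $J\subset\{1,\ldots,r\}$ of size $d$ that maximizes the principal minor $\det B_{J,J}$, and let $A=P_J$ consist of the corresponding rows of $P$. Let $z$ be a point of the grid $n^{-2\beta}\mathbb Z^d$ nearest to $Ay_i$. The local coordinates are
\[
v_j=Ay_j-z\in\R^d.
\]
The rounding only serves to allow a union bound in the analysis.

\subsection{Local regression and multiscale inner products}
Fix a smooth function $\psi\geq0$ on $\R^d$ that is supported in the unit ball and equals $1$ on the ball of radius $1/2$. For a multi-index $\mu$, put $\psi_\mu(v)=v^\mu\psi(v)$. Given a block $I\in\{I_1,I_2\}$ and a bandwidth $h$, define for $j\in I\cap\mathcal N_i$
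\begin{equation}
w_j^\nu=\frac{\nu!}{nh^{d+|\nu|}}\sum_{\mu}(M^{-1})_{\nu,\mu}\,\psi_\mu(v_j/h),\qquad
M_{\mu,\mu'}=\frac1{nh^d}\sum_{j\in I\cap\mathcal N_i}\psi_{\mu+\mu'}(v_j/h), \label{eq:weights}
\end{equation}
where $\nu,\mu,\mu'$ have order at most $\beta-1$. Set $w_j^\nu=0$ for all other $j$. These are the usual local polynomial weights~\cite{fangijbels}. They satisfy $\sum_jw_j^\nu Q(v_j)=\partial^\nu Q(0)$ for every polynomial $Q$ of degree at most $\beta-1$.

Let $h_k=h_02^{-k}$, and let $K$ be the largest integer with $h_K\geq C_0(\log n/n)^{1/d}$. For $0\leq k\leq K$, put
\[
Z_k^\nu=\sum_jw_j^\nu y_j\in\R^m,
\]
with weights computed for the point $i$, the block $I_1$, and the bandwidth $h_k$. Define $Z_k'^{\,\nu}$ in the same way for the point $i'$ and the block $I_2$. For $k>K$, put $Z_k^0=y_i$ and $Z_k'^{\,0}=y_{i'}$. The vector $Z_k^0$ is a fit for $x_i$, and $Z_k^\nu$ is a fit for a derivative of a local parametrization of $\M$.

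For two sequences of vectors, with the convention $Z_{-1}=Z'_{-1}=0$, define
\begin{equation}
\langle Z,Z'\rangle_L=\sum_{\substack{k,k'\geq0\\k+k'\leq L}}\langle Z_k-Z_{k-1},Z'_{k'}-Z'_{k'-1}\rangle=\sum_{k=0}^L\langle Z_k-Z_{k-1},Z'_{L-k}\rangle. \label{eq:cross}
\end{equation}
Up to a factor $L+1$, the bias of this expression obeys the same bound as that of $\langle Z_L,Z_L'\rangle$. Its variance is much smaller, because a fine bandwidth is only ever paired with a coarse one. The truncation is Smolyak's~\cite{smolyak}. Sample splitting and hyperbolic truncations have a similar role in the estimation of nonlinear functionals~\cite{bickelritov,robins}.

\subsection{Density, distances, and the Laplace--Beltrami operator}
Let $\rho\leq\rho_0$ be a target accuracy, and let $L_p(\rho)$ be the smallest integer $L\geq0$ with $(L+1)2^{-pL}\leq\rho$. Write $e_1,\ldots,e_d$ for the unit multi-indices.

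For the density, take $i'=i$, $L=L_s(\rho)$, and $h=h_0\rho^{1/s}$. Let $\varphi$ be a smooth kernel supported in the unit ball of $\R^d$, with integral one and vanishing moments of orders $1,\ldots,s-1$. Define
\begin{equation}
\hat g_{a,b}=\langle Z^{e_a},Z'^{\,e_b}\rangle_L,\qquad
\hat q_i(\rho)=\frac{1}{\sqrt{\det\hat g}}\cdot\frac1{|I_1|h^d}\sum_{j\in I_1\cap\mathcal N_i}\varphi(v_j/h). \label{eq:qhat}
\end{equation}
The second factor estimates the density in the distorted coordinates. The matrix $\hat g$ estimates the Riemannian metric in these coordinates, so the first factor removes the distortion.

For the inner products, take $i\leq i'$ and $L=L_\beta(\rho)$, and define
\begin{equation}
\hat\Gamma_{i,i'}(\rho)=\hat\Gamma_{i',i}(\rho)=\begin{cases}\langle Z^0,Z'^{\,0}\rangle_L,&L\leq2K+1,\\ \langle y_i,y_{i'}\rangle,&L>2K+1.\end{cases} \label{eq:Gammahat}
\end{equation}
In the first case no term of~\eqref{eq:cross} has both levels above $K$. The biased product $\langle y_i,y_i\rangle$ therefore does not occur, even when $i=i'$.

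For the Laplacian, take $i'=i$ and $L=L_{\beta-2}(\rho)$. Compute $\hat g$ with this $L$, and write $\hat g^{a,b}$ for the entries of its inverse. With weights from the block $I_1$ and the bandwidth $h_L$, define
\begin{equation}
\hat{\mathcal L}_{i,j}(\rho)=\sum_{a,b}\hat g^{a,b}\Big(w_j^{e_a+e_b}-\sum_{a',b'}\hat g^{a',b'}\,\langle Z^{e_a+e_b},Z'^{\,e_{a'}}\rangle_L\;w_j^{e_{b'}}\Big). \label{eq:Lhat}
\end{equation}
This is the coordinate formula for $\Delta_\M$ with estimated metric and Christoffel symbols.

We call the integer powers of $2$ dyadic, and take $\rho_0$ to be dyadic.

\begin{proposition}\label{prop:main}
Under the standing conditions of Theorems~\ref{thm:density}--\ref{thm:LB}, there is a constant $C_*$ such that with probability at least $1-n^{-t}$ the following hold for all dyadic $\rho\leq\rho_0$.
\begin{enumerate}
\item[(a)] If $\rho\geq R_q$, then $\max_i|\hat q_i(\rho)-q(x_i)|\leq C_*\rho$.
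\item[(b)] If $\rho\geq R_D$, then $\max_{i,i'}|\hat\Gamma_{i,i'}(\rho)-\langle x_i,x_{i'}\rangle|\leq C_*\rho$.
\item[(c)] If $\beta$ and $\gamma$ are as in Theorem~\ref{thm:LB} and $\rho\geq R_\Delta$, then $\operatorname{Err}(\hat{\mathcal L}(\rho))\leq C_*\rho$.
\end{enumerate}
\end{proposition}

The main difficulty in the proof is that the coordinate $v_j$ and the response $y_j$ contain the same noise vector. A worst-case treatment of the errors in $v_j$ would give an error of order $\sigma/h$ in the metric, which is too large. We use the centering of the noise to replace it by $\sigma^2/h^2$ plus a fluctuation term.

The accuracy $\rho$ can be chosen from the data by Lepski's method~\cite{lepski}. Let $\hat\theta(\rho)$ stand for $\hat q_i(\rho)$ or $\hat\Gamma_{i,i'}(\rho)$. In the first case, let $\rho_{\min}$ be the smallest dyadic number that is at least $(\log n/n)^{s/(2s+d)}$. In the second, let it be the largest dyadic number with $L_\beta(\rho_{\min})>2K+1$. The final estimator is $\hat\theta(\hat\rho)$, where $\hat\rho$ is the smallest dyadic $\rho\in[\rho_{\min},\rho_0]$ such that
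\begin{equation}
|\hat\theta(\rho)-\hat\theta(\rho')|\leq2C_*\rho'\qquad\text{for all dyadic }\rho'\in[\rho,\rho_0]. \label{eq:lepski}
\end{equation}

\subsection{Graph Laplacians}
The matrix~\eqref{eq:Lhat} is built from signed weights. If a Markov matrix is wanted, the corrected distances can be used in the normalizations of~\cite{coifman2006}. For a symmetric matrix $D$, a bandwidth $\epsilon>0$, and $\alpha\in[0,1]$, let $W_{i,j}=\exp(-D_{i,j}/\epsilon)$ and
\[
W^{(\alpha)}_{i,j}=\frac{W_{i,j}}{(\sum_kW_{i,k})^\alpha(\sum_kW_{j,k})^\alpha}.
\]
Let $\Pi(D)$ be the row-stochastic normalization of $W^{(\alpha)}$, and let $\lambda_k(D)$ be the $k$th smallest eigenvalue of $4(I-\Pi(D))/\epsilon$.

\begin{corollary}\label{cor:graph}
Let $D_{i,j}=\|x_i-x_j\|^2$. On the event of Theorem~\ref{thm:dist}, for all $\epsilon$, $\alpha$, and $k$,
\[
e^{-CR_D/\epsilon}\lambda_k(D)\leq\lambda_k(\hat D)\leq e^{CR_D/\epsilon}\lambda_k(D).
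\]
The same inequalities hold between the entries of $\Pi(D)$ and $\Pi(\hat D)$.
\end{corollary}

Eigenvalue convergence results for clean data, such as those of~\cite{chengwu} for $\alpha=1$, therefore carry over to noisy data whenever $R_D/\epsilon\to0$. Under~\eqref{eq:threshold}, this can be arranged by letting $\epsilon$ tend to zero slowly enough.

\section{Discussion}\label{sec:discussion}
The level $m^{-1/4}$ limits the accuracy of individual inner products, but it does not limit inference about the manifold. For the density at the sample points, noise of size $E$ in $\R^m$ is exactly as harmful as noise of size $E+E^2\sqrt{m/n}$ in a space of fixed dimension. The same holds for the distances and the Laplacian unless the noise is very weak.

Several questions remain. The upper and lower bounds for distances differ by a power of $\log n$ when $\Theta$ dominates, and we do not claim that the term $n^{-\gamma}$ in Theorem~\ref{thm:LB} is optimal. We use $s\geq2$ to absorb the bias $\sigma^2/h^2$, and the rate for rougher densities may have another form. Global quantities such as eigenvalues do not require locating every point, so they may admit faster rates than Corollary~\ref{cor:graph} gives.

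On the practical side, the estimators depend on $d$, on the smoothness, and on constants that we have not optimized, and we have not tested them numerically. It would be useful to know whether a simpler procedure, such as doubly stochastic scaling after spectral denoising, attains the same rates.

\begin{appendices}

\section{Supporting lemmas}\label{app:support}
Throughout the appendices $\ell=\log n$ and $n$ is large. In Appendices~\ref{app:support}--\ref{app:upper} we put
\[
\delta=\sigma\sqrt\ell+n^{-2\beta}
\]
and assume that $\delta$, and hence $E$, is below a small constant. The letters $c,C$ and the symbol $O(\cdot)$ involve constants that depend only on $d,s,\beta,\Lambda,t,\gamma$. For vectors and matrices, $O(\cdot)$ refers to the norm.

We say that an event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-n^{-t'}$, where $t'$ can be made any prescribed number by adjusting the constants. We will intersect $O(n^a)$ such events, with $a$ depending only on $d$ and $\beta$, without further comment.

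\subsection{Sub-Gaussian vectors}
We use two standard facts~\cite[Section 2.6]{vershynin}. Centering changes the sub-Gaussian norm by at most a constant factor. A sum of independent centered $a_j$-sub-Gaussian vectors is $C(\sum_ja_j^2)^{1/2}$-sub-Gaussian.

\begin{lemma}\label{lem:subg}
(a) Let $\xi,\xi'\in\R^m$ be independent and, respectively, $a$- and $a'$-sub-Gaussian. For fixed $w$ and $u\geq1$, each of the bounds
\[
|\langle\xi,w\rangle|\leq Cau\|w\|,\qquad\|\xi\|\leq Ca(\sqrt m+u),\qquad|\langle\xi,\xi'\rangle|\leq Caa'u(\sqrt m+u)
\]
holds with probability at least $1-4e^{-u^2}$.

(b) Let $H\in\R^{N\times m}$ have independent centered $a$-sub-Gaussian rows. With probability at least $1-Ce^{-N}$,
\[
\|H\|\leq Ca(\sqrt N+\sqrt m),\qquad\|\off(HH^T)\|\leq Ca^2(N+\sqrt{Nm}).
\]
\end{lemma}
\begin{proof}
(a) The first bound is the sub-Gaussian tail estimate. The second follows by a union bound over a $1/2$-net of the unit sphere with at most $5^m$ points. For the third, condition on $\xi'$ and apply the first two.

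(b) For a unit vector $w\in\R^N$, the vector $H^Tw$ is $Ca$-sub-Gaussian. Part (a) with $u=C\sqrt N$ and a net in $\R^N$ give the bound on $\|H\|$. For $T\subset\{1,\ldots,N\}$, let $D_T$ be the coordinate projection onto $T$. Then
\[
\off(HH^T)=4\cdot2^{-N}\sum_TD_THH^TD_{T^c}.
\]
For unit vectors $w,w'$, the vectors $H^TD_Tw$ and $H^TD_{T^c}w'$ are independent and $Ca$-sub-Gaussian. Apply the third bound of (a) with $u=C\sqrt N$. A union bound over $T$ and over $w,w'$ in a $1/4$-net with at most $9^N$ points completes the proof.
\end{proof}

\subsection{Sample points in small balls}
\begin{lemma}\label{lem:counts}
W.h.p., for every block $I$, every $x\in\M$, and every $h\in[C(\ell/n)^{1/d},1]$,
\[
cnh^d\leq\#\{j\in I:\|x_j-x\|\leq h\}\leq Cnh^d.
\]
\end{lemma}
\begin{proof}
Assumption~\ref{as:manifold} gives $DF_x(0)=U_x$ and $\|u\|\leq\|F_x(u)-x\|\leq C\|u\|$. In the coordinate $u$ the sampling density is $(q\circ F_x)\sqrt{\det(DF_x^TDF_x)}$, which lies between $1/\Lambda$ and $C$. Hence a ball of radius $h\leq4$ centered on $\M$ has probability between $ch^d$ and $Ch^d$. In particular, $\M$ has an $n^{-1/d}$-net with at most $Cn$ points. Apply Chernoff's bound to the balls with centers in this net and dyadic radii of order at least $(\ell/n)^{1/d}$. Each ball in the statement lies between two of these balls of comparable radii.
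\end{proof}

\section{Analysis of the local coordinates}\label{app:charts}
Fix $(i,i')$. We condition on the clean points and assume the conclusion of Lemma~\ref{lem:counts}. A \emph{secant} is a difference of two points of $\M$.

\begin{lemma}\label{lem:P}
There is $\kappa>0$ such that the following hold w.h.p.\ if $r$ is a large enough constant. First, $E\|P\|\leq C\sigma$. Second, let $\mathcal W\subset\R^m$ be a given subspace of dimension at most $d$, which may depend on the clean points. Then $\|Pw\|\leq2\|w\|$ for all $w\in\mathcal W$, and $\|Pw\|\geq\kappa\|w\|$ for all $w\in\mathcal W$ that are secants or tangent vectors of $\M$.
\end{lemma}
\begin{proof}
Write $Y=X+H$ for the signal and noise parts, and put $G_0=XX^T/N$. We have $\|X\|\leq\sqrt N$ and $\operatorname{Tr}G_0\leq1$. By Lemma~\ref{lem:subg}(b), $\|P\|\leq1+CE(1+\sqrt{m/N})$, which gives $E\|P\|\leq C\sigma$. The same lemma, applied to the restriction of $H$ to $\mathcal W$, gives
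\begin{equation}
\|Hw\|\leq CE\sqrt N\|w\|,\qquad w\in\mathcal W. \label{eq:Hw}
\end{equation}
Hence $\|Pw\|\leq(1+CE)\|w\|\leq2\|w\|$.

The $N\times N$ matrix $HX^T$ has independent centered $E\sqrt N$-sub-Gaussian rows, so $\|HX^T\|\leq CEN$. Deleting the diagonal at most doubles the norm, and the diagonal of $G_0$ is bounded by $1/N$. With Lemma~\ref{lem:subg}(b) we obtain $\|G-G_0\|\leq C(\sigma+1/n)$. The $(r+1)$th largest eigenvalue of $G_0$ is at most $1/r$. By Weyl's inequality, every unit vector $a$ orthogonal to the columns of $V$ satisfies $a^TG_0a\leq1/r+2\|G-G_0\|$. That is,
\begin{equation}
\|(I-VV^T)X\|^2/N\leq1/r+C(\sigma+1/n). \label{eq:tail}
\end{equation}

Now let $w\neq0$ be a tangent vector at $x$ or a secant $x'-x$. We claim that $\langle x''-x,w\rangle\geq c\|w\|$ for some $x''\in\M$. If $w=U_xu$, take $x''=F_x(u/(2\Lambda\|u\|))$, for which the inner product equals $\|u\|/(2\Lambda)$. If $w$ is a secant shorter than a small constant, then $w=F_x(u)-x=U_xu+O(\|u\|^2)$ and the same choice works. For longer secants take $x''=x'$.

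By the claim, $|\langle\cdot,w\rangle|\geq c\|w\|/4$ on the ball of radius $c/4$ around one of $x$ and $x''$. Lemma~\ref{lem:counts} then gives $\|Xw\|\geq3\kappa\sqrt N\|w\|$, with $\kappa$ independent of $r$. Finally,
\[
\sqrt N\|Pw\|\geq\|Xw\|-\|(I-VV^T)Xw\|-\|Hw\|.
\]
By~\eqref{eq:Hw} and~\eqref{eq:tail}, each subtracted term is at most $\kappa\sqrt N\|w\|$ if $r\geq2/\kappa^2$ and $\delta$ is small.
\end{proof}

The norm of $P$ can be very large, so we only use the bound $\|Pw\|\leq2\|w\|$ on a prescribed list of vectors. Write $F=F_{x_i}$ and $U=U_{x_i}$, and let $T$ be the Taylor polynomial of $F$ at $0$ of degree $\beta-1$. For $\|x_j-x_i\|<1/\Lambda$, put $u_j=U^T(x_j-x_i)$, so that $x_j=F(u_j)$. We apply Lemma~\ref{lem:P} to the range of $U$, to the secants $x_j-x_i$, to the coefficients of $T$, and to the remainders
\[
x_j-x_i-Uu_j=O(\|u_j\|^2),\qquad x_j-T(u_j)=O(\|u_j\|^\beta).
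\]
We do the same for $i'$.

From now on we also condition on the noise in $I_0$ and assume these conclusions. The remaining noise vectors are still independent, centered, and $E$-sub-Gaussian. Each $P\eta_j$ with $j\notin I_0$ is $C\sigma$-sub-Gaussian in $\R^r$, so w.h.p.
\begin{equation}
\max_{j\notin I_0}\|P\eta_j\|\leq C\delta. \label{eq:Peta}
\end{equation}

Call a pair $(J,z)$ \emph{admissible} if $|\det(P_JU)|\geq c_1$ and $z$ is a grid point with $\|P_Jx_i-z\|\leq C_1\delta$. There are $O(n^{2\beta d})$ admissible pairs, and they are determined by $x_i$ and the data in $I_0$. For such a pair, $AU=P_JU$ has norm at most $2$ and a bounded inverse. Put
\[
\mathcal B_h=\{j\in I_1\cup I_2:\|x_j-x_i\|\leq C_2h\}.
\]

\begin{lemma}\label{lem:chart}
There are $c_1,C_1,r_0$ such that the following holds for every large enough $C_2$ and all $h_0\leq r_0/(4C_2)$. On the event~\eqref{eq:Peta}, the selected pair $(J,z)$ is admissible, and for $\delta\leq h\leq h_0$,
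\[
\{j\in\mathcal N_i:\|v_j\|\leq h\}=\{j\in\mathcal B_h:\|v_j\|\leq h\}.
\]
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $r_0$, and we may assume $\delta\leq r_0^2$. By Lemma~\ref{lem:P} and~\eqref{eq:Peta}, the set $\mathcal N_i$ contains every $j\in I_1\cup I_2$ with $\|x_j-x_i\|\leq r_0/4$, and all its elements satisfy $\|x_j-x_i\|\leq Cr_0$. For $j\in\mathcal N_i$ we therefore have $P(y_j-y_i)=PUu_j+O(r_0^2)$. Hence
\[
B=(PU)B_0(PU)^T+O(r_0^3),\qquad B_0=\frac1{|\mathcal N_i|}\sum_{j\in\mathcal N_i}u_ju_j^T.
\]
Let $e$ be a unit vector and $c'$ a small constant. The points of $I_1\cup I_2$ within distance $c'r_0/2$ of $F(c'r_0e)$ belong to $\mathcal N_i$ and satisfy $\langle u_j,e\rangle\geq c'r_0/2$. By Lemma~\ref{lem:counts} they make up at least a constant fraction of $\mathcal N_i$. Thus $cr_0^2I\preceq B_0\preceq Cr_0^2I$, and for every $J$,
\[
\det B_{J,J}/\det B_0=\det(P_JU)^2+O(r_0).
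\]
The Cauchy--Binet formula gives $\sum_J\det(P_JU)^2=\det((PU)^TPU)\geq\kappa^{2d}$. For small $r_0$, the maximizer $J$ therefore satisfies $|\det(P_JU)|\geq c_1$. The condition on $z$ follows from~\eqref{eq:Peta} and the mesh of the grid.

For $j\in\mathcal N_i$ and small $r_0$, we now have $\|A(x_j-x_i)\|\geq c\|u_j\|-C\|u_j\|^2\geq c'\|x_j-x_i\|$. If also $\|v_j\|\leq h$, the left side is at most $h+C\delta$, so $j\in\mathcal B_h$. Conversely, $\mathcal B_h\subset\mathcal N_i$ because $C_2h\leq r_0/4$.
\end{proof}

Lemma~\ref{lem:chart} removes the dependence created by the choice of coordinates. From here on we \emph{fix} admissible pairs for $i$ and $i'$, the same pair if $i=i'$, and replace $\mathcal N_i$ by $\mathcal B_h$ in~\eqref{eq:weights} and~\eqref{eq:qhat}. Every quantity computed from a block then depends only on the noise in that block. A bound that holds w.h.p.\ for fixed pairs holds simultaneously for all of them, and hence for the selected ones. By the lemma, the modified quantities for the selected pairs equal those that the estimator computes.

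Define the polynomial map $\Phi(u)=A(T(u)-x_i)$ on $\R^d$. It has bounded coefficients, $\Phi(0)=0$, and $D\Phi(0)=AU$. By the inverse function theorem, it maps a ball of constant radius diffeomorphically onto a set containing such a ball, and its inverse has bounded derivatives up to order $\beta$. Therefore
\[
\Psi=F\circ\Phi^{-1}
\]
parametrizes $\M$ near $\Psi(0)=x_i$ and has bounded derivatives up to order $\beta$. The metric $g=D\Psi(0)^TD\Psi(0)$ satisfies $cI\preceq g\preceq CI$. We take $C_2$ so large that $\|\Psi(\tau)-x_i\|\leq C_2\|\tau\|/2$. We then choose $h_0$ small, $C_0\geq C_1$ large, and $\rho_0$ small, in this order.

Put $\tau_j=\Phi(u_j)$ and $\zeta=Ax_i-z$. For $j\in\mathcal B_h$,
\begin{equation}
x_j=\Psi(\tau_j),\qquad\|\tau_j\|\leq Ch,\qquad\|\zeta\|\leq C_1\delta,\qquad v_j-A\eta_j=Ax_j-z=\tau_j+\zeta+O(h^\beta). \label{eq:local}
\end{equation}

\section{Analysis of the multiscale inner products}\label{app:cross}
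In this appendix, bandwidths satisfy $C_0\max\{\delta,(\ell/n)^{1/d}\}\leq h\leq h_0$. Define
\[
\varepsilon(h)=\delta^2+\frac{\sigma^2}{h}+\frac{\delta}{\sqrt{nh^d}},\qquad
S_\mu=\frac1{nh^d}\sum_{j\in I\cap\mathcal B_h}\psi_\mu(v_j/h)\,\eta_j\quad(|\mu|\leq2\beta).
\]
Note that $\varepsilon(h)\leq3\delta$. We say that $S_\mu$ has \emph{parameters} $(\varepsilon(h),nh^d)$, and that $\eta_i$ and $\eta_{i'}$ have parameters $(\delta,1)$.

\begin{lemma}\label{lem:noise}
Let $S$ and $S'$ be independent vectors of this kind, with parameters $(\varepsilon,N)$ and $(\varepsilon',N')$. Let $w$ be a random vector independent of $S$. Then w.h.p.
\[
|\langle w,S\rangle|\leq C\varepsilon\|w\|,\qquad|\langle S,S'\rangle|\leq C\varepsilon\varepsilon'+CE^2\sqrt{\frac{m\ell}{NN'}},\qquad\|AS_\mu\|\leq C\varepsilon(h).
\]
\end{lemma}
\begin{proof}
Let $e$ be a unit vector. Since $\eta_j$ is centered and $\psi_\mu$ is Lipschitz,
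\begin{align*}
\big|\Ex[\psi_\mu(v_j/h)\langle\eta_j,e\rangle]\big|&=\big|\Ex\big[\{\psi_\mu(v_j/h)-\psi_\mu((Ax_j-z)/h)\}\langle\eta_j,e\rangle\big]\big|\\
&\leq\frac Ch\,\Ex\big[\|A\eta_j\|\,|\langle\eta_j,e\rangle|\big]\leq\frac{C\sigma E}{h}.
\end{align*}
The sum $S_\mu$ has at most $Cnh^d$ terms, so $\|\Ex S_\mu\|\leq C\sigma E/h$. The terms $\psi_\mu(v_j/h)\eta_j$ are independent, and they are $CE$-sub-Gaussian because $\psi_\mu$ is bounded. Thus, in all cases, $\|\Ex S\|\leq C\varepsilon$ and $S-\Ex S$ is $CE/\sqrt N$-sub-Gaussian.

Decompose $S$ and $S'$ into their means and centered parts, and apply Lemma~\ref{lem:subg}(a) with $u=C\sqrt\ell$. Since $E\sqrt{\ell/N}\leq\varepsilon$, this gives the first two bounds. For the third, $E\|A\|\leq C\sigma$ implies that $\|A\Ex S_\mu\|\leq C\sigma^2/h$ and that $A(S_\mu-\Ex S_\mu)$ is $C\sigma/\sqrt{nh^d}$-sub-Gaussian in $\R^d$.
\end{proof}

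\begin{lemma}\label{lem:regression}
W.h.p., $\|M^{-1}\|\leq C$, and for all $|\nu|\leq2$,
\[
\Big\|\sum_jw_j^\nu f(x_j)-\partial^\nu(f\circ\Psi)(0)\Big\|\leq C\Big(\delta+\frac{h^\beta+\varepsilon(h)}{h^{|\nu|}}\Big)
\]
simultaneously for all $f\in\mathcal F(\M)$ and for the vector-valued function $f(x)=x$.
\end{lemma}
\begin{proof}
Let $Q$ be a polynomial of degree at most $\beta-1$ whose coefficient vector has unit norm. By compactness, $|Q|\geq c$ on some ball of radius $c$, with center $v_*$, inside the ball of radius $1/2$. By~\eqref{eq:Peta} and~\eqref{eq:local}, $v_j=\tau_j+O(\delta+h^\beta)$ on $\mathcal B_h$. If $h_0$ is small and $C_0$ is large, every $j\in I$ with $\|x_j-\Psi(hv_*)\|\leq c'h$ therefore lies in $\mathcal B_h$ and has $v_j/h$ in that ball. By Lemma~\ref{lem:counts} there are at least $cnh^d$ such indices. Hence $(nh^d)^{-1}\sum_j\psi(v_j/h)Q(v_j/h)^2\geq c$, which means $M\succeq cI$. In particular, $\sum_j|w_j^\nu|\leq Ch^{-|\nu|}$.

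Now let $Q$ be the Taylor polynomial of $f\circ\Psi$ at $0$ of degree $\beta-1$. Its coefficients are bounded. By~\eqref{eq:Peta} and~\eqref{eq:local},
\[
f(x_j)=Q(\tau_j)+O(h^\beta)=Q(v_j-\zeta)-DQ(v_j-\zeta)A\eta_j+O(h^\beta+\delta^2).
\]
Multiply by $w_j^\nu$ and sum over $j$. The first term gives exactly $\partial^\nu Q(-\zeta)=\partial^\nu(f\circ\Psi)(0)+O(\delta)$. The last gives $O(h^{-|\nu|}(h^\beta+\delta^2))$. In the middle term, $DQ(v_j-\zeta)$ is a polynomial in $v_j/h$ with bounded matrix coefficients. By~\eqref{eq:weights}, its contribution is $h^{-|\nu|}$ times a combination of the vectors $AS_\mu$, $|\mu|\leq2\beta$, with bounded matrix coefficients. Lemma~\ref{lem:noise} bounds it by $Ch^{-|\nu|}\varepsilon(h)$. None of the events used depends on $f$.
\end{proof}

Suppose that $\delta\leq2\rho\leq2\rho_0$, $2\leq p\leq\beta$, and $L=L_p(\rho)$. The minimality of $L$ gives
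\begin{equation}
L\leq C\log(1/\rho)\leq C\ell,\qquad h_L^p\geq c\rho/L,\qquad(L+1)\rho\leq C. \label{eq:L}
\end{equation}
In particular $h_L\geq c\sqrt{\rho/L}\geq C_0\delta$ if $\rho_0$ is small. The two lemmas therefore apply to all $h_k$ with $k\leq\min\{L,K\}$. Put $N_k=nh_k^d$ for $k\leq K$ and $N_k=1$ for $k>K$.

\begin{lemma}\label{lem:cross}
Under these conditions the following hold w.h.p.
\begin{enumerate}
\item[(a)] If $L\leq2K+1$, then
\[
\big|\langle Z^0,Z'^{\,0}\rangle_L-\langle x_i,x_{i'}\rangle\big|\leq C\rho+C\ell E^2\sqrt{m\ell}\max_{k+k'\leq L}(N_kN_{k'})^{-1/2}.
\]
\item[(b)] Let $i=i'$ and $\bar\nu=\max\{|\nu|,|\nu'|\}\in\{1,2\}$. If $\bar\nu+1\leq p\leq\beta-\bar\nu$ and $nh_L^{d+2\bar\nu}\geq\ell^2$, then $L\leq K$, $\varepsilon(h_L)\leq C\rho h_L^{\bar\nu}$, and
\[
\big|\langle Z^\nu,Z'^{\,\nu'}\rangle_L-\langle\partial^\nu\Psi(0),\partial^{\nu'}\Psi(0)\rangle\big|\leq C\rho.
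\]
\end{enumerate}
\end{lemma}
\begin{proof}
In case (b), $nh_L^d\geq\ell^2$ implies $L\leq K$. Moreover $h_L^{\bar\nu+1}\geq h_L^p\geq c\rho/L$ and $\sigma^2\leq4\rho^2/\ell$. Hence
\[
\frac{\varepsilon(h_L)}{h_L^{\bar\nu}}=\frac{\delta^2h_L+\sigma^2}{h_L^{\bar\nu+1}}+\frac{\delta}{\sqrt{nh_L^{d+2\bar\nu}}}\leq C\rho\Big(Lh_L+\frac L\ell+1\Big)\leq C\rho.
\]
In case (a), put $\nu=\nu'=0$ and $\bar\nu=0$. In both cases we now have $\varepsilon(h_k)h_k^{-\bar\nu}\leq C\rho$ for $k\leq\min\{L,K\}$.

Let $\theta,\theta'$ be the two bounded vectors whose inner product is being estimated. Write $Z_k^\nu=\bar Z_k+\Xi_k$, where $\bar Z_k=\sum_jw_j^\nu x_j$ and $\Xi_k=\sum_jw_j^\nu\eta_j$. For $k>K$, this means $\bar Z_k=x_i$ and $\Xi_k=\eta_i$. Decompose $Z'$ in the same way. Lemma~\ref{lem:regression} gives, for $0\leq k\leq L$,
\begin{equation}
\|\bar Z_k-\theta\|+\|\bar Z_k-\bar Z_{k-1}\|\leq C(2^{-pk}+\rho), \label{eq:increments}
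\end{equation}
and likewise for $\bar Z'$. We expand~\eqref{eq:cross} by bilinearity.

\emph{Signal with signal.} By~\eqref{eq:increments},
\begin{align*}
\langle\bar Z,\bar Z'\rangle_L&=\langle\bar Z_L,\theta'\rangle+\sum_{k=0}^L\langle\bar Z_k-\bar Z_{k-1},\bar Z'_{L-k}-\theta'\rangle\\
&=\langle\theta,\theta'\rangle+O\big((L+1)2^{-pL}+\rho+(L+1)\rho^2\big)=\langle\theta,\theta'\rangle+O(\rho).
\end{align*}

\emph{Signal with noise.} For $k'\leq K$, the vector $\Xi'_{k'}$ is $h_{k'}^{-|\nu'|}$ times a combination of the sums $S_\mu$ of the block $I_2$. The coefficients are random but bounded. For $k'>K$, it equals $\eta_{i'}$. The vector $\bar Z_k-\bar Z_{k-1}$ depends only on the noise in $I_1$, so it is independent of these sums and of $\eta_{i'}$. Lemma~\ref{lem:noise} and~\eqref{eq:increments} give
\[
|\langle\bar Z,\Xi'\rangle_L|\leq C\rho\sum_{k=0}^L(2^{-pk}+\rho)\leq C\rho.
\]
The first expression in~\eqref{eq:cross} is symmetric, so $\langle\Xi,\bar Z'\rangle_L$ obeys the same bound.

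\emph{Noise with noise.} The quantity $\langle\Xi,\Xi'\rangle_L$ is a signed sum of $2L+1$ products $\langle\Xi_k,\Xi'_{k'}\rangle$ with $k+k'\leq L$. At most one of $k,k'$ exceeds $K$, so the two factors involve disjoint sets of noise vectors. By Lemma~\ref{lem:noise},
\[
|\langle\Xi,\Xi'\rangle_L|\leq C(L+1)\Big(\rho^2+E^2\sqrt{m\ell}\max_{k+k'\leq L}\frac{(h_kh_{k'})^{-\bar\nu}}{\sqrt{N_kN_{k'}}}\Big).
\]
With~\eqref{eq:L} this proves (a). In case (b), use $h_kh_{k'}\geq h_0h_L$ and $E^2\sqrt{m\ell}\leq\delta\sqrt n$. The second term in parentheses is then at most $C\delta(nh_L^{d+2\bar\nu})^{-1/2}\leq C\rho/\ell$, which proves (b).
\end{proof}

\section{Proofs of the upper bounds}\label{app:upper}
\subsection{Proof of Proposition~\ref{prop:main}(a)}
Let $\rho\geq R_q$, so that $\delta\leq2\rho$, and let $L=L_s(\rho)$. Since $d+2<2s+d$, \eqref{eq:L} gives
\[
nh_L^{d+2}\geq cn(\rho/\ell)^{(d+2)/s}\geq cn^{1-\frac{d+2}{2s+d}}\ell^{-(d+2)/s}\geq\ell^2.
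\]
Lemma~\ref{lem:cross}(b) with $\bar\nu=1$ and $p=s$ shows that $\hat g=g+O(\rho)$.

In the coordinate $\tau$, the sampling density is $\pi=(q\circ\Psi)\sqrt{\det(D\Psi^TD\Psi)}$. It has bounded derivatives up to order $s$ because $\beta\geq s+1$, and $\pi(0)=q(x_i)\sqrt{\det g}$. It remains to show that, for $h=h_0\rho^{1/s}$,
\begin{equation}
\hat\pi:=\frac1{|I_1|h^d}\sum_{j\in I_1\cap\mathcal B_h}\varphi(v_j/h)=\pi(0)+O(\rho). \label{eq:kde}
\end{equation}
The sum has at most $Cnh^d$ terms, which are bounded and conditionally independent. Since $A\eta_j$ is centered, a second-order Taylor expansion and~\eqref{eq:local} give
\[
\Ex\,\varphi(v_j/h)=\varphi((Ax_j-z)/h)+O(\sigma^2/h^2)=\varphi((\tau_j+\zeta)/h)+O(h^{\beta-1}+\sigma^2/h^2).
\]
By Hoeffding's inequality, w.h.p.
\[
\hat\pi=\tilde\pi+O\Big(h^{\beta-1}+\frac{\sigma^2}{h^2}+\sqrt{\frac{\ell}{nh^d}}\Big),\qquad
\tilde\pi=\frac1{|I_1|h^d}\sum_{j\in I_1\cap\mathcal B_h}\varphi\Big(\frac{\tau_j+\zeta}h\Big).
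\]

To bound $\tilde\pi$, we condition only on $x_i$ and the data in $I_0$. These determine the admissible pairs, $\Phi$, and $\zeta$, and we restrict to the event, also determined by them, that the coefficients of $\Phi$ are bounded. The points $x_j$, $j\in I_1$, are then independent with density $q$. The function $\tau\mapsto\varphi((\tau+\zeta)/h)$ is supported in $\|\tau\|\leq2h$, and $\Psi$ maps this set into the ball of radius $C_2h$ around $x_i$. Therefore
\[
\Ex\tilde\pi=\int\varphi(v)\pi(hv-\zeta)\,dv=\pi(-\zeta)+O(h^s)=\pi(0)+O(\delta+h^s).
\]
Bernstein's inequality gives $|\tilde\pi-\Ex\tilde\pi|\leq C\sqrt{\ell/(nh^d)}$ w.h.p.

Finally, $h^{\beta-1}\leq h^s\leq\rho$. Since $s\geq2$, we have $\sigma^2/h^2\leq C\rho^{2-2/s}\leq C\rho$. Since $\rho\geq(\ell/n)^{s/(2s+d)}$, we have $\ell/(nh^d)\leq C\rho^2$. This proves~\eqref{eq:kde}. A union bound over $i$ and the $O(\ell)$ values of $\rho$ completes the proof. \qed

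\subsection{Proof of Proposition~\ref{prop:main}(b)}
Let $\rho\geq R_D$ and $L=L_\beta(\rho)$. If $L\leq2K+1$, then $\rho\geq2^{-\beta(2K+1)}\geq n^{-2\beta}$. There are $O(\ell)$ such values of $\rho$, and for each of them $\delta\leq2\rho$, so Lemma~\ref{lem:cross}(a) applies. Denote the second term of its bound by $\Upsilon$. We distinguish the two possible values of the minimum in~\eqref{eq:Theta}.

Suppose first that $\Theta=mE^2$, so that $\rho\geq\sigma\sqrt\ell+\ell^2mE^2$. If $L\leq2K+1$, then $N_k\geq1$ gives $\Upsilon\leq C\ell^{3/2}E^2\sqrt m\leq C\rho$. If $L>2K+1$, Lemma~\ref{lem:subg}(a) gives, on an event that does not depend on $\rho$,
\[
|\langle y_i,y_{i'}\rangle-\langle x_i,x_{i'}\rangle|\leq CE\sqrt\ell+\|\eta_i\|\|\eta_{i'}\|\leq C\big(E\sqrt\ell+E^2(m+\ell)\big)\leq C\rho.
\]

Otherwise, we have both
\[
\rho\geq\ell^{2+2\beta/d}n^{-2\beta/d}\qquad\text{and}\qquad\frac{E^2\sqrt m}{n}\leq\Big(\frac\rho{\ell^2}\Big)^{1+\frac d{2\beta}}.
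\]
The first inequality gives $(2K+2)2^{-\beta(2K+1)}\leq C\ell(\ell/n)^{2\beta/d}\leq\rho$, so $L\leq2K+1$. For $k>K$ we have $N_k=1\geq cnh_k^d/\ell$. At most one of two levels with $k+k'\leq L$ exceeds $K$, so $N_kN_{k'}\geq cn^2h_L^d/\ell$. By~\eqref{eq:L} and the second inequality,
\[
\Upsilon\leq C\ell^2\,\frac{E^2\sqrt m}{n}\Big(\frac\ell\rho\Big)^{\frac d{2\beta}}\leq C\rho.
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:main}(c)}
Let $\rho\geq R_\Delta$, so that $\delta\leq2\rho$, and let $L=L_{\beta-2}(\rho)$. Since $\gamma(d+4)<\beta-2$, \eqref{eq:L} gives $nh_L^{d+4}\geq cn(n^{-\gamma}/\ell)^{(d+4)/(\beta-2)}\geq\ell^2$. As $p=\beta-2\geq3$, Lemma~\ref{lem:cross}(b) applies with $\bar\nu=1$ and with $\bar\nu=2$. It gives
\[
\hat g^{-1}=g^{-1}+O(\rho),\qquad\langle Z^{e_a+e_b},Z'^{\,e_{a'}}\rangle_L=\langle\partial_a\partial_b\Psi(0),\partial_{a'}\Psi(0)\rangle+O(\rho),
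\]
and $\varepsilon(h_L)\leq C\rho h_L^2$. Also $h_L^{\beta-2}\leq\rho$. Lemma~\ref{lem:regression} therefore gives $\sum_jw_j^\nu f(x_j)=\partial^\nu(f\circ\Psi)(0)+O(\rho)$ for all $|\nu|\leq2$ and $f\in\mathcal F(\M)$. In the parametrization $\Psi$, with all derivatives taken at $0$,
\[
\Delta_\M f(x_i)=\sum_{a,b}g^{a,b}\Big(\partial_a\partial_b(f\circ\Psi)-\sum_{a',b'}g^{a',b'}\langle\partial_a\partial_b\Psi,\partial_{a'}\Psi\rangle\,\partial_{b'}(f\circ\Psi)\Big).
\]
Every factor is bounded and is estimated in~\eqref{eq:Lhat} with error $O(\rho)$. \qed

\subsection{Proofs of Theorems~\ref{thm:density}--\ref{thm:LB} and Corollary~\ref{cor:graph}}
For small $c$ and large $n_0$, the rates $R_q,R_D,R_\Delta$ are at most $\rho_0$. Let $R$ be the relevant rate, and let $\rho_*$ be the smallest dyadic number with $\rho_*\geq R$. If $R=0$, which can only occur for $R_D$ with $E=0$, the argument below applies with arbitrarily small $\rho_*$. Theorem~\ref{thm:LB} is Proposition~\ref{prop:main}(c) with $\rho=\rho_*$.

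For the other two theorems, note that on the event of Proposition~\ref{prop:main}, every dyadic $\rho\in[\rho_*,\rho_0]$ satisfies~\eqref{eq:lepski}. If $\rho_*\geq\rho_{\min}$, then $\hat\rho\leq\rho_*$, and~\eqref{eq:lepski} gives $|\hat\theta(\hat\rho)-\hat\theta(\rho_*)|\leq2C_*\rho_*$. The error is thus at most $3C_*\rho_*\leq6C_*R$. The case $\rho_*<\rho_{\min}$ occurs only for inner products. Then $\hat\rho=\rho_{\min}$ and $\hat\theta(\hat\rho)=\langle y_i,y_{i'}\rangle=\hat\theta(\rho_*)$, so the error is at most $C_*\rho_*$.

The claim about $\hat D$ is immediate. The claim about noise magnitudes follows from $\|y_i\|^2-\|x_i\|^2=\|\eta_i\|^2+2\langle x_i,\eta_i\rangle$ and $|\langle x_i,\eta_i\rangle|\leq CE\sqrt\ell$. The computation consists of at most five eigendecompositions and $O(n^2\ell)$ local fits, each with a design matrix of bounded size. Its running time is polynomial in $n$ and $m$.

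For the corollary, let $a=\max_{i,j}|\hat D_{i,j}-D_{i,j}|/\epsilon$. Replacing $D$ by $\hat D$ multiplies each entry and each row sum of $W$ by a factor in $[e^{-a},e^a]$. It therefore multiplies each entry and each row sum of $W^{(\alpha)}$ by a factor in $[e^{-3a},e^{3a}]$. The entries of $\Pi$ and the Rayleigh quotient
\[
\frac{\sum_{i,j}W^{(\alpha)}_{i,j}(f_i-f_j)^2}{2\sum_{i,j}W^{(\alpha)}_{i,j}f_i^2}
\]
of $I-\Pi$ change by factors in $[e^{-6a},e^{6a}]$. The min-max principle gives the claim. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Constants in this appendix depend only on $d,s,\beta$. The set of models grows with $E$. If $\sigma\sqrt\ell>1$, we may therefore decrease $E$ until $\sigma\sqrt\ell=1$, which leaves the right sides of~\eqref{eq:low-q}--\eqref{eq:low-L} unchanged. So we assume $\sigma\sqrt\ell\leq1$ and treat each term of the rates separately. It suffices to bound the probability of a large error on average over a random model.

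We use Fano's inequality in the following form~\cite[Chapter 2]{tsybakov}. For probability measures $\mathbb P_0,\mathbb P_1,\ldots,\mathbb P_N$ with $N\geq 2$ and disjoint events $\mathcal A_1,\ldots,\mathcal A_N$,
\begin{equation}
\frac1N\sum_{k=1}^N\mathbb P_k(\mathcal A_k)\leq\frac{\max_k\KL(\mathbb P_k\|\mathbb P_0)+\log2}{\log N}. \label{eq:fano}
\end{equation}

Let $\Sph\subset\R^{d+1}$ be the sphere of radius $1/2$ centered at the origin. All our models have the form $x_j=\iota(\omega_j)$, where the $\omega_j$ are independent with density $q_0$ on $\Sph$ and $\iota$ maps $\Sph$ into the unit ball of $\R^m$. The map $\iota$ will satisfy $\|\iota(\omega)-\iota(\omega')\|\geq\|\omega-\omega'\|/2$ and have bounded derivatives up to order $\beta$. The density $q_0$ will be bounded below and have bounded derivatives up to order $s$.

Such a model satisfies Assumptions~\ref{as:manifold} and~\ref{as:density} for all $\Lambda$ above a constant. Indeed, in normal coordinates on $\Sph$ at $\iota^{-1}(x)$, the map $U_x^T(\iota-x)$ has bounded derivatives, and its differential at the origin has singular values at least $1/2$. Inverting it gives $F_x$. The lower Lipschitz bound shows that the image of $F_x$ contains all points of $\iota(\Sph)$ near $x$. The density $q$ is $q_0$ divided by the Jacobian of $\iota$, which has $\beta-1\geq s$ bounded derivatives. We also note that the Gaussian law $\mathcal N(0,E^2I_m/4)$ is $E$-sub-Gaussian.

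\subsection{The term $\sigma\sqrt{\log n}$}
Let $q_0(\omega)$ be proportional to $1+\langle\omega,e_1\rangle$, where $e_1,\ldots,e_{d+1}$ is the standard basis. Let $\iota(\omega)=U\omega$ with $U\in\R^{m\times(d+1)}$, and let the noise be $\mathcal N(0,E^2I_m/4)$. Put $a=c_0\sigma\sqrt\ell$ with $c_0$ small.

If $mE^2\leq n$, let $U$ be a fixed isometry, and call it good. If $mE^2>n$, let $U$ have independent $\mathcal N(0,1/m)$ entries, and call it good if $\|U^TU-I\|\leq Cm^{-1/2}$. By Markov's inequality this has probability at least $0.9$. In the second case $m^{-1/2}\leq E/\sqrt n=o(a)$. In both cases a good $U$ therefore defines a model. Its density and squared distances differ from those of $(\Sph,q_0)$ by $o(a)$. Its metric differs from that of $\Sph$ by $o(a)$ in $\mathcal C^1$, so the same is true of the Laplacians of functions with bounded $\mathcal C^2$ norm.

\emph{Step 1: alternatives.} Write the first two coordinates of $\omega$ as $(\varrho\sin\theta,\varrho\cos\theta)$, and let $\mathcal R$ be the rotation $\theta\mapsto\theta+a$. Fix small caps $\mathcal C$ around $e_2/2$ and $\mathcal C'$ around $e_1/2$. For $\omega\in\mathcal C$, the vector $(\mathcal R\omega-\omega)/a$ is close to $e_1/2$. Hence
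\begin{equation}
q_0(\mathcal R\omega)-q_0(\omega)\geq ca,\qquad\|\omega-\omega'\|^2-\|\mathcal R\omega-\omega'\|^2\geq ca\qquad(\omega\in\mathcal C,\ \omega'\in\mathcal C'). \label{eq:sep}
\end{equation}
For a configuration $\boldsymbol\omega=(\omega_1,\ldots,\omega_n)$, let $\boldsymbol\omega^i$ be obtained by replacing $\omega_i$ with $\mathcal R\omega_i$, and let $\mathcal I=\{i:\omega_i\in\mathcal C\}$. With probability at least $1/2$, we have $|\mathcal I|\geq cn$ and some $\omega_j$ lies in $\mathcal C'$. Fix such a configuration.

\emph{Step 2: separation.} Call an output \emph{accurate} for a configuration if its error, computed on $(\Sph,q_0)$, is at most $c_2a$. For the Laplacian we use test functions whose $\mathcal C^\beta(\Sph)$ norm is at most a small constant, so that they define elements of $\mathcal F(U\Sph)$ for every good $U$. We claim that if $c_2$ is small and $i\neq i'$ are in $\mathcal I$, no output is accurate for both $\boldsymbol\omega^i$ and $\boldsymbol\omega^{i'}$. For the density and the distances this follows from~\eqref{eq:sep}.

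For the Laplacian, let $\theta_i,\theta_{i'}$ be the angles of $\omega_i,\omega_{i'}$. Matching coefficients gives a cubic $Q(\theta)=\theta^3/3+b_2\theta^2+b_1\theta$ with bounded $b_1,b_2$ such that
\[
Q(\theta+a)-Q(\theta)=a(\theta-\theta_i)(\theta-\theta_{i'}).
\]
Let $f$ be $cQ(\theta)$ times a fixed smooth cutoff that equals $1$ near $\mathcal C\cup\mathcal R\mathcal C$. Then $f$ has the same vector of sample values under $\boldsymbol\omega^i$ and $\boldsymbol\omega^{i'}$. Where the cutoff equals $1$, we have $\Delta_\Sph f=cQ''(\theta)/\varrho^2$. So the values of $\Delta_\Sph f$ at the $i$th points of the two configurations differ by $2ca/\varrho^2\geq8ca$. No matrix can approximate both, which proves the claim.

\emph{Step 3: information.} Let $\mathbb P_{\boldsymbol\omega}$ be the law of the data given the configuration, with $U$ integrated out. We show that
\begin{equation}
\KL(\mathbb P_{\boldsymbol\omega^i}\|\mathbb P_{\boldsymbol\omega})\leq Ca^2/\sigma^2=Cc_0^2\ell. \label{eq:KL}
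\end{equation}
If $mE^2\leq n$, the divergence is $2\|\mathcal R\omega_i-\omega_i\|^2/E^2$ and $\sigma\leq2E$, which gives~\eqref{eq:KL}.

If $mE^2>n$, the $m$ columns of the $n\times m$ data matrix are independent and $\mathcal N(0,\Sigma)$, where
\[
\Sigma=\frac{E^2}{4}I_n+\frac1m\big(\langle\omega_j,\omega_k\rangle\big)_{j,k}.
\]
Let $\Sigma'$ be the corresponding matrix for $\boldsymbol\omega^i$. It differs from $\Sigma$ in one row and one column, and $\|\Sigma'-\Sigma\|_F\leq a\sqrt n/m$. The matrix $\Omega=\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}$ therefore satisfies $\|\Omega\|_F\leq4a\sqrt n/(mE^2)\leq1/2$. The divergence is
\[
\frac m2\big(\operatorname{Tr}\Omega-\log\det(I+\Omega)\big)\leq m\|\Omega\|_F^2\leq\frac{16a^2n}{mE^4}.
\]
Since $\sigma\leq2E^2\sqrt{m/n}$ in this case, \eqref{eq:KL} follows.

\emph{Step 4: averaging.} Let $p(\boldsymbol\omega)$ be the conditional probability, given the configuration, that $U$ is good and the true error exceeds $c_2a/2$. For good $U$, an output with true error at most $c_2a/2$ is accurate. By Steps 2 and 3 and~\eqref{eq:fano}, if $c_0$ is small,
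\[
\frac1{|\mathcal I|}\sum_{i\in\mathcal I}p(\boldsymbol\omega^i)\geq1-\frac14-\frac1{10}.
\]
Averaging over the configuration gives $n^{-1}\sum_{i=1}^n\Ex\,p(\boldsymbol\omega^i)\geq c$. Since $\max q_0\leq3\min q_0$ and $\mathcal R$ preserves volume, $\Ex\,p(\boldsymbol\omega^i)\leq3\,\Ex\,p(\boldsymbol\omega)$. Thus $\Ex\,p(\boldsymbol\omega)\geq c/3$. For some good $U$, the error therefore exceeds $c_2a/2$ with probability at least $c/3$. This proves~\eqref{eq:low-L} and accounts for the term $\sigma\sqrt\ell$ in~\eqref{eq:low-q} and~\eqref{eq:low-D}.

\subsection{The term $(\log n/n)^{s/(2s+d)}$}
This is the classical construction~\cite{tsybakov}, evaluated at the sample points. Take zero noise and a fixed isometric embedding. Let $h=(\ell/n)^{1/(2s+d)}$, and choose $N\geq ch^{-d}$ disjoint caps of radius $h$. Call the concentric cap of radius $h/2$ the \emph{core} of a cap. Let $\phi_k$ be supported in the $k$th cap, equal to $1$ on its core, with integral zero and derivatives of each order $j\leq s$ bounded by $Ch^{-j}$.

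Let $q_k$ be the uniform density times $1+c_0h^s\phi_k$. The divergence of the $n$-sample law from the uniform one is at most $Cc_0^2nh^{2s+d}=Cc_0^2\ell$. Let $\mathcal A_k$ be the event that every core contains a sample point and $\max_i|\hat q_i-q_k(x_i)|<c'h^s$. For small $c'$ these events are disjoint. By~\eqref{eq:fano}, if $c_0$ is small, some $\mathcal A_k$ has probability at most $1/4$ under $q_k$. Since $nh^d/\ell\to\infty$, every core contains a sample point with probability $1-o(1)$. This completes the proof of~\eqref{eq:low-q}.

\subsection{The term $\Theta$}
Let $q_0$ be uniform, and put $m'=m-d-1\geq m/(d+2)$. Let $\phi:\Sph\to[0,1]$ be supported in a cap of radius $h$ and equal to $1$ on its core, with derivatives of each order $j\leq\beta$ bounded by $Ch^{-j}$. For $a\leq h^\beta$ and a unit vector $u\in\R^{m'}$, we compare the embeddings
\[
\iota_0(\omega)=(\omega,0),\qquad\iota_u(\omega)=(\omega,a\phi(\omega)u).
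\]
We draw $u$ uniformly from the unit sphere. It satisfies $\Ex e^{\langle u,w\rangle}\leq e^{\|w\|^2/(2m')}$ for all $w$, and so it is $C/\sqrt{m'}$-sub-Gaussian.

Suppose that a configuration has a point in the core and a point outside the cap. Their squared distance is larger by exactly $a^2$ under $\iota_u$ than under $\iota_0$. Suppose also that the two conditional laws of the data are within total variation distance $1/2$. Then the two conditional probabilities of an error of at least $a^2/2$ sum to at least $1/2$. A lower bound of order $a^2$ follows whenever such configurations have probability at least $c$. We use this twice.

\emph{A bump with one point.} Let $h=n^{-1/d}$ and $a^2=c\min\{n^{-2\beta/d},mE^2\}$. Under $\iota_u$, take zero noise. Under $\iota_0$, take $\eta_j=(0,a\phi(\omega_j)u_j)$, where the $u_j$ are independent copies of $u$. For small $c$, this noise is $E$-sub-Gaussian. With probability bounded below, exactly one sample point lies in the cap, and it lies in the core. For such a configuration the two conditional laws are identical. This gives the lower bound $c\min\{n^{-2\beta/d},mE^2\}$.

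\emph{A bump with many points.} Let $h=(E^2\sqrt m/n)^{1/(2\beta+d)}$, which is small because $E^2\sqrt m/n\leq n^{-1/2}$. If $h<n^{-1/d}$, then $\Theta\leq2\min\{n^{-2\beta/d},mE^2\}$ and we are done. Otherwise $\Theta\leq2h^{2\beta}$ and $nh^d\geq1$. Take $a=c_0h^\beta$ and noise $\mathcal N(0,E^2I_m/4)$ under both embeddings. With probability bounded below, there are points both in the core and outside the cap, and $\sum_j\phi(\omega_j)^2\leq Cnh^d$. Fix such a configuration, and let $u'$ be an independent copy of $u$. The chi-square divergence of the mixture over $\iota_u$ from the law under $\iota_0$ satisfies
\[
1+\chi^2=\Ex\exp\Big(\frac{4a^2}{E^2}\sum_j\phi(\omega_j)^2\langle u,u'\rangle\Big)\leq\exp\Big(\frac{Ca^4n^2h^{2d}}{E^4m}\Big)=e^{Cc_0^4}.
\]
For small $c_0$ the total variation distance is at most $1/2$. This gives the lower bound $ch^{2\beta}\geq c\Theta/2$ and completes the proof of~\eqref{eq:low-D}. \qed

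\end{appendices}

\end{document}
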